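\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{{\rm U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\Large\bf Representations of the twisted quantized enveloping algebras
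of Hermitian types $D$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite-dimensional irreducible representations of the
coideal subalgebras of $\U_q(\g)$ attached to the Hermitian symmetric pairs
of types $D$ and $E$. The number $q$ is only required not to be a root of
unity, and no integrality or diagonalizability is assumed. The
representations are labelled by multiplicative dominant weights of the
fixed point subalgebra, taken modulo a group of commuting reflections.

\medskip
{\it Mathematics Subject Classification: {\rm 17B37, 81R10}}
\end{abstract}

\section{Introduction}

Let $\kk$ be the fixed point subalgebra of an involution of a complex simple
Lie algebra $\g$. The algebra $\U(\kk)$ has a $q$-analogue $\B$ which is a
coideal subalgebra of $\U_q(\g)$. Early examples were the {\it twisted
quantized enveloping algebras\/} studied by Noumi~\cite{no}. The general
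construction is due to Letzter~\cite{l99,l02}, and the algebras are now also
called {\it $\imath$quantum groups}. The classification of their
finite-dimensional irreducible representations is a basic open problem; see
\cite{sw,wat}. Complete answers were given by Iorgov and Klimyk~\cite{ik} for
$(\sll_N,\so_N)$, by Molev~\cite{mo} for $(\sll_{2n},\mathfrak{sp}_{2n})$, and by
Kolb and Stephens~\cite{ks} for $(\so_{2n},\so_{2n-1})$. In the last two cases
the group-like elements of $\B$ provide a full Cartan subalgebra. Usually
there are too few of them, and this is the main obstacle.

Here we solve the problem for the pairs
\[
(\so_{2n},\gl_n),\qquad(\so_{2n},\so_2\oplus\so_{2n-2}),\qquad
(E_6,\so_{10}\oplus\CC),\qquad(E_7,E_6\oplus\CC).
\]
A highest weight will be a character $\La$ of a sublattice of finite index in
the root lattice of $\g$. It is defined up to the action of a group
$W_0\cong(\ZZ/2\ZZ)^r$, where $r$ is the rank of the pair. The main theorem
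(Theorem~\ref{thm:main}) says that the finite-dimensional irreducible
representations correspond to the orbits which contain a character with
\[
\La(2\de)\in\rho_\de\,q^{2\ZZ_+}\qquad\text{for all simple roots $\de$ of $\kk$}.
\]
The constants $\rho_\de$ equal $1$, with at most one exception.

We start from two ideas of Molev's paper \cite{mo}. One is to read off a
Poincar\'e--Birkhoff--Witt theorem from the embedding into $\U_q(\g)$. The
other is to test finite-dimensionality on a subspace $L^0$ which is killed by
part of the raising operators and carries an action of a smaller quantum
algebra. We find such a subspace for every wall of a hyperplane arrangement,
and prove that the algebra acting on it is again a coideal subalgebra, of type
$A_1$, $A_2$ or $A_3$. This gives the necessary conditions. To prove that they
are sufficient, we carry the highest vector across the walls until it becomes
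a lowest vector.

The closest earlier results for Hermitian pairs concern type $A$.
Watanabe~\cite{wat} classified the irreducible classical weight modules in
several cases. Stroppel and Wang~\cite{sw} treated the good modules for
$(\gl_4,\gl_2\oplus\gl_2)$, and Wang~\cite{wa} constructed Verma modules in
quasi-split type AIII. We know of no earlier classification for the four
families above. Our Cartan elements are attached to orthogonal roots, like
those of Letzter~\cite{l19}. The use of a small torus follows the highest
weight theory of finite $W$-algebras due to Brundan, Goodwin and
Kleshchev~\cite{bgk}, and Example~\ref{ex} has an additive counterpart in the
work of Brown~\cite{br}. Crossing a wall is analogous to an odd reflection for
a Lie superalgebra. We do not compute characters, and we do not treat the
Hermitian pairs of types $B$ and $C$.

\section{Definitions and preliminaries}

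Let $q\in\CC^*$ not be a root of unity. Put $\ka=q-q^{-1}$ and
$\ZZ_+=\{0,1,\dots\}$. Let $\Phi\supset\Phi^+$ be the root system of $\g$, with
simple roots $\al_1,\dots,\al_n$ numbered as in Bourbaki and
$(\al_i,\al_i)=2$. Let $Q$ be the root lattice and $V=Q\ot\RR$. The table lists
the set $X$ of black nodes of the Satake diagram, a minuscule weight $\varpi$,
and the rank $r$ of the pair; in type $D_n$ we take $n\geqslant4$.
\[
\begin{array}{l|l|l|c|c}
\text{type}&\kk&X&\varpi&r\\ \hline
\text{DIII}&\gl_n&\{1,3,\dots,2r-1\}&\varpi_n&\lfloor n/2\rfloor\\
\text{DI}&\so_2\oplus\so_{2n-2}&\{3,\dots,n\}&\varpi_1&2\\
\text{EIII}&\so_{10}\oplus\CC&\{3,4,5\}&\varpi_1&2\\
\text{EVII}&E_6\oplus\CC&\{2,3,4,5\}&\varpi_7&3
\end{array}
\]
Let $\tau$ be the involution of the Satake diagram, $w_X$ the longest element
for $X$, and $\Theta=-w_X\tau$. Write $\bar\mu=(\mu+\Theta\mu)/2$ for the
projection onto $V^\Theta$. A root $\be$ is {\it real\/} if $\bar\be=0$ and
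{\it imaginary\/} if $\bar\be=\be$. The imaginary roots are those spanned by
$X$, and $\Theta$ makes every other positive root negative.

We use the classical description of restricted roots of Hermitian pairs; see
\cite{mr}. In our cases the positive real roots $\ga_1,\dots,\ga_r$ are
pairwise orthogonal, $(\varpi,\ga_j)=1$, and $\Theta=s_{\ga_1}\cdots s_{\ga_r}$.
For every root $\be$,
\begin{equation}\label{restr}
\be-\bar\be\in\{0,\ \pm\tfrac12\ga_j,\ \tfrac12(\pm\ga_i\pm\ga_j),\ \pm\ga_j\},\qquad i\ne j.
\end{equation}
Let $W_0$ be the group generated by the $s_{\ga_j}$. The roots orthogonal to
$\varpi$ are called {\it compact}. They form the root system $\Phi_c$ of $\kk$,
of rank $n-1$, which contains all imaginary roots.

\begin{lem}\label{lem:walls}
Let $\be$ be a non-real root. The roots with projection in $\RR\bar\be$ form
an orthogonal sum of a component $\Psi\ni\be$ and some pairs $\pm\ga_j$. Let
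$D$ be the set of compact roots with projection $\bar\be$. There are three
cases.
\begin{itemize}
\item $\Psi$ has type $A_1$, the root $\be$ is imaginary, and $D=\{\be\}$.
\item $\Psi$ has type $A_2$ and contains one positive real root $\ga$, and $D$
consists of one of the two roots $\bar\be\pm\ga/2$.
\item $\Psi$ has type $A_3$ and contains two positive real roots $\ga,\ga'$, and
$D=\{\bar\be\pm(\ga-\ga')/2\}$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{restr}, $(\bar\be,\bar\be)$ is $2$, $3/2$ or $1$. No ratio of two of
these numbers is a rational square, so proportional nonzero projections agree
up to sign. Suppose that $\bar\be'=\bar\be$. Since $(\be,\be')$ is an integer,
either $\be'\in W_0\be$, or $(\be,\be')=1$ and
$\be-\be'=\frac12(\pm\ga_i\pm\ga_j\pm\ga_k\pm\ga_l)$ with four distinct indices.
The latter would be a real root other than the $\pm\ga_j$, which is impossible.
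This determines $\Psi$. The description of $D$ follows from $(\varpi,\ga_j)=1$,
because $\varpi$ takes only the values $0,\pm1$ on roots.
\end{proof}

The hyperplanes $\bar\be^\perp$ divide $V^\Theta$ into {\it chambers}. The
{\it type\/} of a wall is the type of $\Psi$. When the wall is viewed from a
chamber $C$, we take $\bar\be$ positive on $C$ in the definition of $D$. Each
chamber determines a positive system in $\Phi_c$.

\begin{lem}\label{lem:chamber}
There is a chamber $C_0$ with the following properties. The corresponding base
$\Pi_c$ of $\Phi_c$ is the union of the sets $D$ over the walls of $C_0$. At
most one wall has type $A_2$. The walls of type $A_3$, regarded as edges
$\{\ga,\ga'\}$, form a tree on the vertices $\ga_1,\dots,\ga_r$.
\end{lem}

\begin{proof}
The vector $\bar\varpi=\varpi-\frac12\sum\ga_j$ is zero except in type DIII with
$n$ odd and in type EIII. Let $V'$ be the orthogonal complement to $\varpi$ and
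$\bar\varpi$. The root system $\Phi\cap V'$ is $\Phi_c$ if $\bar\varpi=0$, and has
type $A_{n-2}$ or $D_4$ in the two exceptional cases. So it always spans $V'$.

Choose $C_0$ with $\bar\varpi$ in its closure. Then $\Pi_c\cap V'$ is a basis of
$V'$ permuted by $\Theta$. The $(-1)$-eigenspace of $\Theta$ in $V'$ has
dimension $r-1$. Hence there are $r-1$ orbits $\{\de,\Theta\de\}$ of length two.
The vectors $\de-\Theta\de$ are linearly independent and have the form
$\ga_i-\ga_j$, so they are the edges of a tree. In the exceptional cases $\Pi_c$
has one further element $\de_0$. It is not orthogonal to $\sum\ga_j$, so it
belongs to the case $A_2$ of Lemma~\ref{lem:walls}. The projections of the
orbits, and of $\de_0$ if present, form a basis of $V^\Theta$. They define the
walls of $C_0$, since each non-real root has the same projection as a compact
root.
\end{proof}

The algebra $\U=\U_q(\g)$ has the usual generators $E_i,F_i$ and $K_\mu$ with
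$\mu\in Q$. We put $K_i=K_{\al_i}$, so that $[E_i,F_i]=(K_i-K_i^{-1})/\ka$, and use
the coproduct
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad\Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\]
The notation $\U^\pm$, $\U^0$, $\U^{\geqslant0}=\U^0\U^+$ and the automorphisms $T_w$
are as in \cite{ja}. We filter $\U$ by placing $\U^-_{-\mu}\U^{\geqslant0}$ in level
${\rm ht}\,\mu$. The image of an element in $\gr\U$ is called its {\it symbol}.
The symbols of the $E_i$ commute with those of the $F_j$.

Let $\U_X$ be the subalgebra attached to $X$, and let $\U^0_\Theta$ be the span of
the $K_\mu$ with $\mu\in Q^\Theta$. The algebra $\B$ is generated by $\U_X$,
$\U^0_\Theta$ and the elements
\[
B_i=F_i+c_i\,T_{w_X}(E_{\tau(i)})K_i^{-1}+d_i\,K_i^{-1},\qquad i\notin X,
\]
where the parameters are admissible in the sense of \cite[Section~5]{ko}. It is
graded by the projections $\bar\mu$ of the weights, which we call
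{\it $\Theta$-weights}. We need three known facts.
\begin{itemize}
\item[(B1)] We have $\Delta(\B)\subset\B\ot\U$ and $\gr\B=\U^-\U_X^+\U^0_\Theta$; see
\cite[Propositions~5.2 and 6.2]{ko}.
\item[(B2)] Up to isomorphism, $\B$ does not depend on the parameters. The
isomorphisms rescale the generators; see \cite[Section~2.5]{wat}.
\item[(B3)] For the parameters of \cite{bw} with all $d_i=0$, the algebra $\B$ is
stable under the anti-involution $\wp$ given by $E_i\mapsto q^{-1}F_iK_i$,
$F_i\mapsto q^{-1}E_iK_i^{-1}$, $K_\mu\mapsto K_\mu$; see \cite[Proposition~4.6]{bw}.
\end{itemize}
In these sources $q$ is an indeterminate. The facts follow from identities in
$\U$, namely the relations of \cite[Section~7]{ko} and a formula for
$\wp(B_i)$. Their coefficients have poles only at zero and at roots of unity,
so the facts hold for our $q$.

By (B2) we may, and do, fix parameters as in (B3). Note also that $\B$ has
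infinitely many one-dimensional representations. To get them, transport the
counit along the isomorphisms of (B2). At the node $i$ of $\varpi$, vary $d_i$
if $\bar\varpi=0$, and vary $c_i/c_{\tau(i)}$ otherwise.

\section{Poincar\'e--Birkhoff--Witt theorem}

Let $\eta\in V^\Theta$ be a generic point of a chamber or of a wall. This means
that, for $\mu\in Q$, the equality $(\eta,\mu)=0$ implies $\bar\mu=0$ or
$\bar\mu\in\RR\bar\be$, respectively. The {\it degree\/} of an element of weight
$\mu$ is $(\eta,\mu)$, and $\U_{[j]},\B_{[j]}$ denote the components of degree $j$.
Let $I_\eta\subset\U$ and $J_\eta\subset\B$ be the left ideals generated by the
elements of positive degree. Then
$I_\eta\cap\U_{[0]}=\sum_{j>0}\U_{[-j]}\U_{[j]}$ is a two-sided ideal of $\U_{[0]}$.

Let $\Pi_\eta$ be the base of the positive system $\Phi^+\cap\eta^\perp$. Take
the shortest $w$ such that $w^{-1}\eta$ is dominant. Each $\be\in\Pi_\eta$ equals
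$w\al_j$ for some $j$, and we set
\[
E_\be=T_w(E_j)\in\U^+,\qquad F_\be=T_w(F_j)\in\U^-.
\]
These elements and $\U^0$ generate a subalgebra $\U_\eta$. It is the quantized
enveloping algebra of a Levi subalgebra, and as such it has its own standard
coproduct $\Delta_\eta$. Applying $T_w$ to the triangular decomposition gives
$\U_{[0]}=\U_\eta\oplus(I_\eta\cap\U_{[0]})$. Let $\pi_\eta:\U_{[0]}\to\U_\eta$ be the
resulting homomorphism.

Choose a reduced expression of the longest element of the Weyl group which
begins with $w$ and continues with the longest element of the stabilizer of
$w^{-1}\eta$. It lists the positive roots of negative, zero and positive degree
in this order. Monomials in the corresponding root vectors, taken in this order
or in the opposite one, form bases of $\U^\pm$; see \cite[Section~8.24]{ja}.
So we have tensor product decompositions
\begin{equation}\label{fact}
\U^\pm=N^\pm_-\,\U^\pm_\eta\,N^\pm_+,
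\end{equation}
where $N^\pm_-$ and $N^\pm_+$ are spanned by ordered monomials in root vectors of
negative and positive degree, respectively.

\begin{lem}\label{lem:pi}
The map $\pi_\eta$ preserves the filtration and takes $\U^\pm\cap\U_{[0]}$ onto
$\U_\eta^\pm$. Moreover, $\Delta_\eta\pi_\eta=(\pi_\eta\ot\pi_\eta)\Delta_0$, where $\Delta_0$ is
the component of $\Delta$ in $\U_{[0]}\ot\U_{[0]}$.
\end{lem}

\begin{proof}
Consider products $xuy$ of monomials $x\in N^-_-N^+_-$, $u\in\U_\eta$ and
$y\in N^-_+N^+_+$. Their symbols form a basis of $\gr\U$. A product of degree
zero either has $x=y=1$, or has $y\ne1$ and lies in $I_\eta$. This proves the
first claim, and the second follows in the same way from \eqref{fact}.

If $a$ has positive degree, each term of $\Delta(a)$ has a tensor factor of
positive degree. Hence $(\pi_\eta\ot\pi_\eta)\Delta_0$ kills $I_\eta\cap\U_{[0]}$. This map
is multiplicative, because a product of terms of degrees $(j,-j)$ and $(-j,j)$
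with $j\ne0$ has a tensor factor in $I_\eta$. It remains to evaluate it on
generators. We have $\Delta(E_\be)\in\sum_{\mu+\nu=\be}\U^+_\mu K_\nu\ot\U^+_\nu$. By the
second claim, a term survives only if $\mu,\nu\in\ZZ_+\Pi_\eta$. As $\be\in\Pi_\eta$,
we are left with $E_\be\ot1+K_\be\ot E_\be$. The case of $F_\be$ is the same.
\end{proof}

Set $\B_\eta=\pi_\eta(\B_{[0]})$. By the lemma, this is a right coideal subalgebra
of $\U_\eta$. Put $A=\CC[E_\be]\,\U^0_\Theta$ if $\Pi_\eta$ contains an imaginary root
$\be$, and $A=\U^0_\Theta$ otherwise.

\begin{thm}\label{thm:pbw}
There are graded subspaces $\B_-,\B_\circ,\B_+$ of $\B$ such that the
multiplication $\B_-\ot\B_\circ\ot\B_+\to\B$ is bijective. The spaces $\B_-$ and
$\B_+$ have bases indexed by monomials in finitely many variables, whose
$\Theta$-weights are projections of roots of negative and positive degree,
respectively. The map $\pi_\eta$ induces an isomorphism
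\[
\B_{[0]}/(J_\eta\cap\B_{[0]})\cong\B_\eta,\qquad\text{and}\qquad\gr\B_\eta=\U_\eta^-A.
\]
\end{thm}

\begin{proof}
Apply \eqref{fact} to $\U_X$ to get $\U^+_X=N^X_-\,N^X_\circ\,N^X_+$. Here
$N^X_\circ=\CC$, unless $\Pi_\eta$ contains an imaginary root $\be$. In that case
$N^X_\circ=\CC[E']$, where $E'\in\U_X^+$ and some $F'\in\U_X^-$ satisfy
$[E',F']=(K_\be-K_\be^{-1})/\ka$. Thus $\pi_\eta(E')$ and $\pi_\eta(F')$ are nonzero
multiples of $E_\be$ and $F_\be$. By (B1),
\[
\gr\B=(N^-_-N^X_-)\,(\U^-_\eta N^X_\circ\U^0_\Theta)\,(N^-_+N^X_+).
\]
Lift the monomial bases of the three factors to $\Theta$-weight vectors in $\B$,
lifting $1$ to $1$. The lifts span the required subspaces. By
Lemma~\ref{lem:pi}, $\pi_\eta$ is injective on $\B_\circ$, and the symbols of
$\pi_\eta(\B_\circ)$ span $\U_\eta^-A$. All other basis products of degree zero lie in
$J_\eta$, and $\pi_\eta$ kills them.
\end{proof}

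We now identify $\B_\eta$. If $\be\in\Pi_\eta$ is not imaginary, then
$\be^*=-\Theta\be$ also lies in $\Pi_\eta$. Indeed, by Lemma~\ref{lem:walls} the
component of $\be$ has no imaginary roots, so $-\Theta$ preserves its positive
system.

\begin{prop}\label{prop:gen}
For each non-imaginary $\be\in\Pi_\eta$ the algebra $\B_\eta$ contains a unique
element of the form
\[
b_\be=F_\be+c_\be E_{\be^*}K_\be^{-1}+d_\be K_\be^{-1}.
\]
Here $c_\be\ne0$, and $d_\be=0$ unless $\be$ is real. The algebra $\B_\eta$ is
generated by these elements, by $\U^0_\Theta$, and by $E_\be,F_\be$ for imaginary
$\be\in\Pi_\eta$.
\end{prop}

\begin{proof}
We use a coproduct argument of the kind introduced by Letzter~\cite{l99,l02}.
Theorem~\ref{thm:pbw} gives $\B_\eta\cap\U_\eta^{\geqslant0}=A$, and hence uniqueness.
For $x\in\B_\eta$ write $x=\sum x_\mu$ with $x_\mu\in\U^-_{\eta,-\mu}\U_\eta^{\geqslant0}$.
Suppose that $\mu$ is maximal with $x_\mu\ne0$, for the order defined by
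$\Pi_\eta$. We claim that $x_\mu\in\U^-_{\eta,-\mu}A$. Write $x_\mu=\sum f_iu_i$, where
$\{f_i\}$ is a basis of $\U^-_{\eta,-\mu}$. Let $\phi_i$ be the functional which takes
$f_ju$ to $\de_{ij}\,\epsilon(u)$ for $u\in\U_\eta^{\geqslant0}$ and vanishes on the other
components; here $\epsilon$ is the counit. By maximality,
$({\rm id}\ot\phi_i)\Delta_\eta(x)=u_i$. So $u_i\in\B_\eta$, and the claim follows.

Take $x\in\B_\eta$ with symbol $F_\be$. If $x_\mu\ne0$ for some $\mu\ne0,\be$, choose
such a $\mu$ of the largest height. It is maximal, since $\be\in\Pi_\eta$. By the
claim, $x_\mu$ is the symbol of an element of $\B_\eta$, which we subtract.
Repeating this, we reach $x=F_\be+u$ with $u\in\U_\eta^{\geqslant0}$. We may assume that
$x$ has $\Theta$-weight $-\bar\be$. The coideal property gives
\begin{equation}\label{coc}
\Delta_\eta(u)-u\ot K_\be^{-1}\in A\ot\U_\eta.
\end{equation}
Let $eK_\la$ be a term of $u$, where $e\in\U_\eta^+$ has weight $\nu$. Then
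$\bar\nu=-\bar\be$, and so $\nu$ involves no imaginary element of $\Pi_\eta$. If
$\nu\ne0$, then comparing weights in \eqref{coc} gives
\[
\la=-\be,\qquad\Delta_\eta(e)=e\ot1+K_\nu\ot e,\qquad\nu-\be\in Q^\Theta.
\]
The second condition forces $\nu\in\Pi_\eta$, by the nondegeneracy of the standard
pairing \cite[Section~8.30]{ja}. The third, with $\bar\nu=-\bar\be$, gives
$\nu=\be^*$. If $\nu=0$, then $\be$ is real, and \eqref{coc} gives $\la=-\be$ or
$\la\in Q^\Theta$. Terms with $\la\in Q^\Theta$ can be subtracted. This yields $b_\be$.

Suppose that $c_\be=0$. The map $\wp$ preserves $\B_{[0]}$ and $I_\eta\cap\U_{[0]}$, so
$\pi_\eta\wp$ restricts to a bijection of $\U_\eta$ which preserves $\B_\eta$. It takes
$b_\be$ to an element of $\B_\eta\cap\U_\eta^{\geqslant0}=A$ with a nonzero component of
weight $\be$. This is a contradiction. Finally, the symbols of the listed
elements generate $\gr\B_\eta$.
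\end{proof}

\section{Highest weight representations}

Let $\eta$ be a generic point of a chamber $C$, so that
$\Pi_\eta=\{\ga_1,\dots,\ga_r\}$. Define $H_j$ as a multiple of $b_{\ga_j}$, normalized by
\begin{equation}\label{H}
H_j=x\,F_{\ga_j}+y\,E_{\ga_j}K_{\ga_j}^{-1}+z\,K_{\ga_j}^{-1},\qquad xy=-q^{-1}\ka^2.
\end{equation}
This determines $H_j$ up to sign. For now the signs are fixed arbitrarily in
each chamber. By Theorem~\ref{thm:pbw} and Proposition~\ref{prop:gen}, $\B_\eta$
is the commutative polynomial algebra $\U^0_\Theta[H_1,\dots,H_r]$.

We can recognize $H_j$ as follows. Let $E\in\U^+$ and $F\in\U^-$ have weights
$\pm\ga_j$ and satisfy $[E,F]=(K_{\ga_j}-K_{\ga_j}^{-1})/\ka$. Then
$\pi_\eta(E)=tE_{\ga_j}$ and $\pi_\eta(F)=t^{-1}F_{\ga_j}$ for some $t\in\CC^*$. Hence an
element of $\B_\eta$ which is the image of an expression \eqref{H} in $E$ and $F$
equals $\pm H_j$.

Introduce the lattice
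\[
\Gamma=Q^\Theta\oplus\ZZ\ga_1\oplus\dots\oplus\ZZ\ga_r.
\]
It contains $2Q$, since $2\mu=(\mu+\Theta\mu)+\sum_j(\mu,\ga_j)\ga_j$. For $\la\in Q$ let
$q^\la$ be the character $\mu\mapsto q^{(\la,\mu)}$ of $\Gamma$. Any character
$\La:\Gamma\to\CC^*$ defines a character of $\B_\eta$ by
\[
K_\mu\mapsto\La(\mu),\qquad H_j\mapsto\La(\ga_j)+\La(\ga_j)^{-1}.
\]
This identifies the characters of $\B_\eta$ with the $W_0$-orbits in
${\rm Hom}(\Gamma,\CC^*)$.

A nonzero vector in a $\B$-module is a {\it $C$-highest vector of weight\/} $\La$
if it is killed by $J_\eta$ and $\B_{[0]}$ acts on it through this character. By
Theorem~\ref{thm:pbw}, the universal module generated by such a vector $\xi$ is
nonzero and equals $\B_-\xi$. It is graded by $\Theta$-weights, with $\xi$ spanning
the component of weight zero. The algebra $\U^0_\Theta$ separates the components,
because $q$ is not a root of unity. So there is a unique irreducible quotient
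$L_C(\La)$. For any bound, its part of degree above that bound is
finite-dimensional.

\begin{prop}\label{prop:hw}
Every finite-dimensional irreducible $\B$-module is isomorphic to $L_C(\La)$ for
some $\La$, which is unique up to $W_0$. For each $\nu$, the set of $\La$ such that
$L_C(\La)_{-\nu}=0$ is Zariski closed.
\end{prop}

\begin{proof}
The sum of the common eigenspaces of $\U^0_\Theta$ is a nonzero submodule. Hence the
module is graded by $\Theta$-weights. Its component of top degree is killed by
$J_\eta$ and contains an eigenvector of the commutative algebra $\B_\eta$. In
$L_C(\La)$ this component is $\CC\xi$, which gives uniqueness. Finally,
$L_C(\La)_{-\nu}=0$ if and only if $\La$ vanishes on $\pi_\eta(xy)$ for all $x,y\in\B$ of
$\Theta$-weights $\nu$ and $-\nu$.
\end{proof}

\section{Representations attached to a wall}

Let $C$ and $C'$ be adjacent chambers. Let $\eta$ be a generic point of their
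common wall, and take $\bar\be,\Psi,D$ as in Lemma~\ref{lem:walls}, viewed from $C$.
For $L=L_C(\La)$ set
\[
L^0=\bigoplus_{k\geqslant0}L_{-k\bar\be}.
\]

\begin{prop}\label{prop:wall}
There are a constant $\rho\in\CC^*$ and a character $\sigma$ of $\Gamma$, both
independent of $\La$, with the following properties. In type $A_1$ we have
$\rho=1$, and in type $A_3$ we have $\rho=\pm1$.
\begin{itemize}
\item[\rm(i)] If $\dim L^0<\infty$, then after applying to $\La$ some reflections
in real roots of $\Psi$ we have
\begin{equation}\label{dom}
\La(2\de)=\rho\,q^{2p_\de},\qquad p_\de\in\ZZ_+,\qquad\text{for all }\de\in D.
\end{equation}
If $\dim L^0=1$, then we can achieve $p_\de=0$ for all $\de\in D$.
\item[\rm(ii)] If \eqref{dom} holds and $\La(\ga)^2\notin q^\ZZ$ for the real roots
$\ga\in\Psi$, then
\[
L\cong L_{C'}\big(\La\,\sigma\,q^{-\sum_{\de\in D}p_\de\de}\big).
\]
\end{itemize}
\end{prop}

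The proof occupies the rest of this section. The space $L^0$ is the component
of top degree for $\eta$, so it is a $\B_\eta$-module. It is irreducible: any nonzero
$v\in L^0$ generates $L$, whence $L^0=\B_{[0]}v$.

If $\eta'$ is a generic point of $C$ or $C'$, then $I_\eta\subset I_{\eta'}$. This is
because $I_\eta$ is generated by root vectors, and a root of positive degree for
$\eta$ has positive degree for $\eta'$. Hence $\pi_{\eta'}=\pi_{\eta'}\pi_\eta$ in $\Theta$-weight
zero. In particular, if $\ga_j\in\Pi_\eta$, then one multiple of $b_{\ga_j}\in\B_\eta$
represents $\pm H_j$ for both chambers. We may choose the signs for $C'$ so that
these representatives agree, since other choices only change $\sigma$ by signs.

For $\ga_j\notin\Psi$ the element $b_{\ga_j}$ is central in $\B_\eta$ and acts on $L^0$ as a
scalar. Let $\B_\Psi$ be generated by $K_\mu$ with $\mu\in(\ZZ\Psi)^\Theta$ and by the
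generators of Proposition~\ref{prop:gen} attached to $\Psi$. Then $L^0$ is an
irreducible $\B_\Psi$-module. If its lowest component exists and is
one-dimensional, then it is spanned by a $C'$-highest vector. Indeed, each
nontrivial basis element of $\B_+$ for $C'$ either has positive degree for $\eta$,
or has a negative multiple of $\bar\be$ as its $\Theta$-weight.

In type $A_1$ we have $\B_\Psi=\U_q(\sll_2)$, and the proposition follows with
$\sigma=1$. In the other two types $-\Theta$ is the nontrivial automorphism of the
diagram of $\Psi$. Number its simple roots consecutively. In type $A_3$,
\[
\ka\,[b_1,b_3]=c_1K_3K_1^{-1}-c_3K_1K_3^{-1}+(c_3-c_1)K_1^{-1}K_3^{-1}.
\]
This element lies in $A=\U^0_\Theta$, so $c_1=c_3$. Therefore $b_1,b_3$ and
$K_{2\bar\be}^{\pm1}$ satisfy, after rescaling, the relations of $\U_q(\sll_2)$.

We now write $\B_\Psi$ in matrix form. Take $N=3$ with indices $-2<1<2$ in type
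$A_2$, and $N=4$ with indices $-2<-1<1<2$ in type $A_3$. Define operators on
$\CC^N\ot\CC^N$ by
\[
R(e_a\ot e_b)=q^{\de_{ab}}e_b\ot e_a+\ka\,\de_{a>b}\,e_a\ot e_b,\qquad G=R^{-1}=R-\ka.
\]
As in \cite[Section~2]{mo}, $\U_q(\gl_N)$ is generated by the entries of a lower
triangular matrix $T$ and an upper triangular matrix $\overline T$, with
$t_a:=t_{aa}=\bar t_{aa}^{\,-1}$ and
\[
RT_1T_2=T_1T_2R,\qquad R\overline T_1\overline T_2=\overline T_1\overline T_2R,\qquad
R\overline T_1T_2=T_1\overline T_2R.
\]
For $a<b$ the elements $E_{ab}=-\ka^{-1}\bar t_{ab}t_a\in\U^+$,
$F_{ab}=\ka^{-1}t_a^{-1}t_{ba}\in\U^-$ and $K_{ab}=t_at_b^{-1}$ satisfy the relations of
$\U_q(\sll_2)$. For consecutive indices they are the Chevalley generators.

Fix $\al\in\CC^*$. Let $J$ be the matrix with entries
\[
J_{-i,i}=1,\qquad J_{i,-i}=-\al,\qquad J_{ii}=1+\al
\]
whenever $i>0$ and $-i$ is an index, with $J_{11}=1$ if $N=3$, and with all other
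entries zero. A direct check shows that $G$ commutes with $J_1GJ_1$; this is one
of the solutions of the reflection equation listed in \cite{mu}. Put
$S=TJ\,\overline T^{\,-1}$. Since $\overline T_1^{\,-1}GT_1=T_2G\overline T_2^{\,-1}$, we have
$S_1GS_1=T_1T_2\,J_1GJ_1\,\overline T_2^{\,-1}\overline T_1^{\,-1}$. Thus
\begin{equation}\label{re}
G\,S_1GS_1=S_1GS_1\,G.
\end{equation}
For any two matrices we have the formula
\begin{equation}\label{entry}
(Y_1GY'_1)_{ij,kl}=q^{-\de_{jl}}Y_{il}Y'_{jk}-\ka\,\de_{jl}\sum_{a<l}Y_{ia}Y'_{ak}.
\end{equation}
Set $u_i=t_it_{-i}$, except that $u_1=t_1$ if $N=3$. Write $\tilde t_{ab}$ for the
entries of $\overline T^{\,-1}$. The entries $S_{-i,b}$ and $S_{b,-i}$ vanish for $b<i$,
while $S_{-i,i}=u_i$ and $S_{i,-i}=-\al u_i$. For $N=3$,
\[
S_{11}=u_1^2,\qquad S_{12}=t_{1,-2}t_2+t_1\tilde t_{12},\qquad
S_{21}=t_{21}t_1-\al\,t_2\tilde t_{-2,1}.
\]
For $N=4$,
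\[
S_{-1,2}=t_{-1,-2}t_2+t_{-1}\tilde t_{12},\qquad
S_{2,-1}=-\al\,(t_{21}t_{-1}+t_2\tilde t_{-2,-1}),
\]
and the following holds with $i=1$:
\begin{equation}\label{Sii}
S_{ii}\,u_i^{-1}=q^{-1}\ka\,F_{-i,i}-\al\ka\,E_{-i,i}K_{-i,i}^{-1}+(1+\al)K_{-i,i}^{-1}.
\end{equation}

Identify the algebra generated by the $E_j,F_j,K_j^{\pm1}$ of $\Psi$ with
$\U_q(\sll_N)$. Flipping the diagram if necessary, we arrange that the roots with
projection $\bar\be$ are the $\ve_a-\ve_b$ with $|a|=1$ and $|b|=2$. Up to scalars and
powers of the $u_i$, the entries $S_{12},S_{21}$ for $N=3$, and
$S_{-1,2},S_{11},S_{2,-1}$ for $N=4$, have the form of the elements $b_j$.
We may rescale the pairs $E_j,F_j$ by mutually inverse factors. The only
invariant of the parameters under such rescalings is $c_2/c_1$ for $N=3$, and
$d_2^2/c_2$ for $N=4$. For the entries of $S$ it is a fixed nonzero multiple of
$\al$ or of $(1+\al)^2/\al$, respectively. So we can choose $\al$ and the
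identification in such a way that these entries give exactly the $b_j$.

Let $\widehat\B$ be generated by $\B_\Psi$ and $u_1^{\pm1},u_2^{\pm1}$. It contains all
entries of $S$. Indeed, for $i<j$ and $l<k$, relations \eqref{re} and
\eqref{entry} express $S_{il}S_{jk}$ through the other entries $S_{ab}$ with
$a\leqslant j$ and $b\leqslant k$. For $N=3$ take $(i,l)=(1,1)$ to get $S_{22}$. For $N=4$ take
$(i,l)=(1,-1),(-1,1),(1,-1)$ to get $S_{21},S_{12},S_{22}$ in turn.

The element $K_{2\bar\be}$ equals $u_1^2u_2^{-1}$ for $N=3$ and $u_1u_2^{-1}$ for $N=4$.
Hence $\widehat\B$ is a skew Laurent extension of $\B_\Psi$, by $u_1$ or $u_2$
respectively. We extend $L^0$ to $\widehat\B$ by letting $u_1,u_2$ act on $L_{-k\bar\be}$ as
$\chi_1q^{-k}$ and $\chi_2q^k$, where $\chi_1,\chi_2$ are chosen to give the right value of
$K_{2\bar\be}$ on $\xi$.

Divide $S$ into blocks according to the signs of the indices, and define the
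$2\times2$ matrix
\[
M(x)=\big(m_{ij}(x)\big)=1-x\,S_{++}-x^2\,S_{+-}S_{-+}.
\]
Put $R(x,y)=yR-xG$ and $Z(x,y)=M_1(x)\,G\,M_1(y)$, with $R$ and $G$ now acting on
$\CC^2\ot\CC^2$. The next lemma says that $M(x)$ is a representation of the braided
Yangian of Gurevich and Saponov~\cite{gs}. They also proved that its quantum
determinant is central; we include an argument in our conventions.

\begin{lem}\label{lem:lax}
We have
\begin{equation}\label{sre}
R(x,y)\,Z(x,y)=Z(y,x)\,R(x,y).
\end{equation}
The polynomial
\begin{align*}
\partial(y)&=m_{11}(q^2y)\,m_{22}(y)-q^{-2}m_{21}(q^2y)\,m_{12}(y)\\
&=q^{-2}\big(m_{22}(q^2y)+q\ka\,m_{11}(q^2y)\big)m_{11}(y)-q^{-2}m_{12}(q^2y)\,m_{21}(y)
\end{align*}
commutes with the entries of $M(x)$.
\end{lem}

\begin{proof}
By \eqref{re} and $G^2=1-\ka G$, the matrix $1-xS$ satisfies \eqref{sre} in size
$N$. Its inverse $Y(x)$, a power series in $x$, therefore satisfies
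\[
R(x,y)\,Y_1(y)RY_1(x)=Y_1(x)RY_1(y)\,R(x,y).
\]
The analogue of \eqref{entry} for $R$ involves a sum over $a>l$. So the block
$Y_{++}(x)$ satisfies the same relation in size $2$. Since $S_{--}=0$, the inverse of
this block is $M(x)$, and \eqref{sre} follows.

The operator $R(q^2y,y)$ is a nonzero multiple of the projection $P$ onto the
$(-q)$-eigenline of $G$. So \eqref{sre} gives $PZ(q^2y,y)R=\partial(y)P$ for some
polynomial $\partial(y)$. The rows of $P$ are multiples of
$e_2^*\ot e_1^*-q\,e_1^*\ot e_2^*$. Evaluating on $e_2\ot e_1$ and $e_1\ot e_2$ with the
help of \eqref{entry} gives the two stated formulas.

Now work in $(\CC^2)^{\ot3}$, and let $R_k,G_k,P_k$ act in the factors $k,k+1$. Put
$M_{(1)}=M_1$ and $M_{(k+1)}=G_kM_{(k)}R_k$, so that $M_{(1)}(x)M_{(2)}(y)=Z(x,y)R_1$.
Conjugation by $G_1G_2$ takes $R_1,M_{(1)},M_{(2)}$ to $R_2,M_{(2)},M_{(3)}$. Also, $R_1$
commutes with $M_{(3)}$, and $R_2$ with $M_{(1)}$. For $\mathbf R=R_1(q^2y,x)R_2(y,x)$ we
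obtain
\[
\mathbf R\,M_{(1)}(q^2y)M_{(2)}(y)M_{(3)}(x)=M_{(1)}(x)M_{(2)}(q^2y)M_{(3)}(y)\,\mathbf R.
\]
The antisymmetrizer on $(\CC^2)^{\ot3}$ vanishes, that is,
$P_2(R_1-q)=q^{-1}P_2R_1R_2$. Expanding $\mathbf R$, we find
\[
P_2\mathbf R=(x-q^2y)(x-q^{-2}y)\,P_2R_1R_2.
\]
Multiply the previous relation by $P_2$ on the left. Using $P_2R_1R_2=R_1R_2P_1$ and
$R_1R_2M_{(3)}=M_1R_1R_2$, we get $[\partial(y),M_1(x)]\,P_2=0$.
\end{proof}

Taking entries in \eqref{sre} by means of \eqref{entry}, we find that
$[m_{21}(x),m_{21}(y)]=0$ and
\begin{align}
(y-x)\,m_{11}(x)m_{21}(y)&=(y-q^{-2}x)\,m_{21}(y)m_{11}(x)\notag\\
&\quad-(1-q^{-2})\,y\,m_{21}(x)m_{11}(y),\label{AC}\\
(y-x)\,[m_{12}(x),m_{21}(y)]&=q\ka\,\big((y-x)\,m_{11}(x)m_{11}(y)\notag\\
&\quad+x\,m_{22}(y)m_{11}(x)-y\,m_{22}(x)m_{11}(y)\big).\label{BC}
\end{align}

Next we relate $M(x)$ to $\La$. Renumber the real roots of $\Psi$ as
$\ga_i=\ve_{-i}-\ve_i$. In $S_{22}=\sum t_{2c}J_{cd}\tilde t_{d2}$, the factors $\tilde t_{d2}$ with
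$|d|=1$ have $\Theta$-weight $\bar\be$. Modulo the left ideal they generate,
$\tilde t_{-2,2}\equiv-t_{-2}\bar t_{-2,2}t_2$, and so \eqref{Sii} holds with $i=2$. Comparing
with \eqref{H}, we see that $\al^{-1/2}S_{ii}u_i^{-1}$ represents $\pm H_i$ for the chamber
$C$. Therefore $m_{12}(x)\xi=0$ and $m_{ii}(x)\xi=\mu_i(x)\xi$, where
\[
\mu_i(x)=(1-a_ix)(1-a'_ix),\qquad a_i=\pm\al^{1/2}\chi_i\,\La(\ga_i),\quad
a'_i=\pm\al^{1/2}\chi_i\,\La(\ga_i)^{-1}.
\]
The sign depends only on $i$. The exception is $N=3$, $i=1$, where
$\mu_1(x)=1-a_1x$ with $a_1=\chi_1^2$. The reflection $s_{\ga_i}$ interchanges $a_i$ and $a'_i$.

In type $A_3$ let $\de=\bar\be+(\ga_1-\ga_2)/2$ and $\de'=\bar\be-(\ga_1-\ga_2)/2$. Then
\[
\La(2\de)=\rho\,a_1/a_2,\qquad\La(2\de')=\rho\,a'_1/a'_2
\]
for a fixed $\rho=\pm1$. In type $A_2$ the first formula holds for the element $\de$
of $D$ with $\rho=\pm\al^{1/2}$, after interchanging the names $a_2,a_2'$ if necessary.

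We now lower $\xi$ at the zeros of the eigenvalue of $m_{11}(x)$, as is done for
the Yangian in \cite{nt}. Suppose that $v$ is obtained from $\xi$ by applying
operators $m_{21}$, that $m_{11}(x)v=f(x)v$, and that $f(y)=0$. By \eqref{AC} and
Lemma~\ref{lem:lax},
\begin{equation}\label{step}
\begin{aligned}
m_{11}(x)\,m_{21}(y)\,v&=f(x)\,\frac{y-q^{-2}x}{y-x}\,m_{21}(y)\,v,\\
m_{12}(q^2y)\,m_{21}(y)\,v&=-q^2\mu_1(q^2y)\,\mu_2(y)\,v.
\end{aligned}
\end{equation}
Put $y_k=q^{2k}/a_1$ and $y'_l=q^{2l}/a'_1$, and define
\[
v_{kl}=m_{21}(y_{k-1})\cdots m_{21}(y_0)\,m_{21}(y'_{l-1})\cdots m_{21}(y'_0)\,\xi.
\]
In type $A_2$ only $l=0$ occurs, and everything involving $y'_l$ is omitted. By
\eqref{step},
\begin{equation}\label{eig}
m_{11}(x)\,v_{kl}=(1-x/y_k)(1-x/y'_l)\,v_{kl}.
\end{equation}

\begin{proof}[Proof of {\rm(i)}]
In type $A_3$, apply $s_{\ga_1}$ if necessary to ensure that $a'_1\ne a_1q^{-2k}$ for all
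$k>0$. In both types we then have $\mu_1(y_k)\ne0$ for $k>0$. By \eqref{step}, if
$v_{k0}\ne0$ and $\mu_2(y_k)\ne0$, then $v_{k+1,0}\ne0$. As $\dim L^0<\infty$, there is a
least $p$ with $\mu_2(y_p)=0$, and $v_{p0}\ne0$. Applying $s_{\ga_2}$ if necessary, we get
$a_1/a_2=q^{2p}$. This settles type $A_2$.

In type $A_3$ the space $L^0$ is a finite-dimensional $\U_q(\sll_2)$-module whose top
weight is $\chi_1/\chi_2=\pm q^s$ with $s\in\ZZ_+$. The vector $v_{p0}$ has weight
$\pm q^{s-2p}$, so $p\leqslant s$. Since $a_1a'_1/(a_2a'_2)=q^{2s}$, we obtain
$a'_1/a'_2=q^{2(s-p)}$. If $\dim L^0=1$, then $p=s=0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Put $p=p_\de$ and $p'=p_{\de'}$, with $p'=0$ in type $A_2$. We claim that the vectors
$v_{kl}$ with $k\leqslant p$ and $l\leqslant p'$ form a basis of $L^0$. In type $A_2$ the proof will
only use that $p$ is the least integer with $\mu_2(y_p)=0$. In type $A_3$ it will
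only use $\La(\ga_1)^2\notin q^\ZZ$, which ensures that $y_k\ne y'_l$.

The polynomials $m_{12}(x)$ and $m_{21}(x)$ have no constant term and have degree at
most $\deg\mu_1$. So their action on $v_{kl}$ is determined by their values at $y_k$ and
$y'_l$. The operators $m_{21}(y_k)$ and $m_{21}(y'_l)$ increase $k$ and $l$. By \eqref{step},
\[
m_{12}(y_k)\,v_{kl}=-q^2\mu_1(y_k)\,\mu_2(y_{k-1})\,v_{k-1,l},\qquad k>0,
\]
and the coefficient vanishes exactly when $k=p+1$. Also, $m_{12}(y_0)v_{0l}=0$ by
\eqref{BC} and induction on $l$. The same statements hold with the two indices
interchanged. The algebra $\widehat\B$ is generated by the $u_i^{\pm1}$ and the
coefficients of $m_{11},m_{12},m_{21}$. Hence the $v_{kl}$ span $L^0$. Those with $k>p$ or
$l>p'$ span a proper submodule, and so they vanish. The others can be raised back
to $\xi$ and have distinct eigenvalues \eqref{eig}. The claim follows.

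Thus $v_{pp'}$ is a $C'$-highest vector, of some weight $\La'$. On $Q^\Theta$ this
weight agrees with $\La q^{-p\de-p'\de'}$, and we can assume the same on the $\ga_j\notin\Psi$.
Apply (i) to the chamber $C'$, for which $D$ is replaced by $-D$. We may then take
\[
\La'(-2\de)=\rho'q^{2m},\qquad\La'(-2\de')=\rho'q^{2m'},
\]
where $\rho'$ is a constant and $m,m'\in\ZZ_+$. In type $A_2$ the second condition is
absent, $m'=0$, and $m$ is the least integer found in the proof of (i). In type
$A_3$, formula \eqref{eig} shows that $H_1$ acts on $v_{kl}$ by $z+z^{-1}$ with
$z=\La(\ga_1)q^{l-k}$. Since $s_{\ga_1}s_{\ga_2}$ interchanges $\de$ and $\de'$, we may also
assume that $\La'(\ga_1)=\La(\ga_1)q^{p'-p}$.

The claim now applies to $C'$. It gives a basis of $L^0$ which starts with $v_{pp'}$
and ends with a multiple of $\xi$. Comparing $\Theta$-weights gives $m+m'=p+p'$. In
type $A_3$, comparing the eigenvalues of $H_1$ on $\xi$ gives $m-m'=p-p'$. So $m=p$ and
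$m'=p'$. Hence the ratio $\sigma$ of $\La'$ and $\La q^{-p\de-p'\de'}$ is trivial on $Q^\Theta$ and
on all $\ga_j$ except $\ga_2$, and $\sigma(2\de)=(\rho\rho')^{-1}$. These conditions determine
$\sigma$ and do not involve $\La$.
\end{proof}

\section{Classification theorem}

Take the chamber $C_0$ of Lemma~\ref{lem:chamber} and write $L(\La)=L_{C_0}(\La)$.
Changing the sign of $H_j$ changes the sign of $\rho$ for the walls of type $A_3$
which involve $\ga_j$. These walls form a tree, so we can choose the signs to make
$\rho=1$ for all of them. For $\de\in\Pi_c$ let $\rho_\de$ be the constant of the wall of
$\de$. Thus $\rho_\de=1$, except possibly for the root $\de_0$ which occurs in type DIII
with $n$ odd and in type EIII. Call $\La$ {\it dominant\/} if
\begin{equation}\label{dominant}
\La(2\de)=\rho_\de\,q^{2p_\de},\qquad p_\de\in\ZZ_+,\qquad\text{for all }\de\in\Pi_c.
\end{equation}

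\begin{prop}\label{prop:nec}
If $L(\La)$ is finite-dimensional, then the orbit $W_0\La$ contains a dominant
character. If $\dim L(\La)=1$, then it contains one with all $p_\de=0$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:wall}(i) to each wall of $C_0$. Choosing an element
of $W_0\La$ amounts to choosing one of the values $\La(\ga_j)^{\pm1}$ at each vertex of
the tree. The conditions of type $A_1$ do not depend on these choices. If there
is a wall of type $A_2$, start at its vertex and choose the value there to
satisfy its condition. Otherwise start anywhere. The condition of an edge
$\{\ga,\ga'\}$ holds for some pair of values, and it is preserved when both are
inverted. So for either value at $\ga$ there is a suitable value at $\ga'$, and we
can proceed along the tree.
\end{proof}

We turn to the converse. For $a\in\CC^*$ define a character of $\Gamma$ by
$\zeta_a(\mu)=a^{(\varpi,\mu)}$. Then $\zeta_a(\ga_j)=a$, and $\zeta_a(2\de)=1$ for compact $\de$.
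The characters with $\La(2\de)=\rho_\de$ for all $\de\in\Pi_c$ form finitely many cosets of
the group $\{\zeta_a\}$. Since $\B$ has infinitely many one-dimensional
representations, Proposition~\ref{prop:nec} shows that one coset $\{\La_0\zeta_a\}$
accounts for infinitely many of them. By the closedness statement in
Proposition~\ref{prop:hw},
\begin{equation}\label{one}
\dim L(\La_0\zeta_a)=1\qquad\text{for all }a\in\CC^*.
\end{equation}
This family will allow us to find the constants $\rho$ on all the other walls.

For a dominant $\La$, let $\la\in\RR\Phi_c$ be the weight with $(\la,\de)=p_\de$ for
$\de\in\Pi_c$. Then
\begin{equation}\label{ratio}
\La(2\de)=\La_0(2\de)\,q^{2(\la,\de)}\qquad\text{for all }\de\in\Phi_c.
\end{equation}
Choose a sequence of successively adjacent chambers $C_0,C_1,\dots,C_t=-C_0$. Let
$w_m$ be the element of the Weyl group of $\Phi_c$ which takes the positive system
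of $C_0$ to that of $C_m$.

\begin{lem}\label{lem:cross}
For each $m$ there is a character $\sigma_m$ of $\Gamma$ such that, for every
dominant $\La$,
\[
L(\La\zeta_a)\cong L_{C_m}\big(\La\,\zeta_a\,\sigma_m\,q^{w_m\la-\la}\big)
\]
for all $a$ outside a countable set.
\end{lem}

\begin{proof}
Take $\sigma_0=1$, and suppose that the statement holds for $m$. Let $D,\rho,\sigma$ belong
to the wall between $C_m$ and $C_{m+1}$.

First take $\La=\La_0$, so that $\la=0$. By \eqref{one} and
Proposition~\ref{prop:wall}(i), there is $w\in W_0$ such that
\[
(\La_0\zeta_a\sigma_m)(2w\de)=\rho\qquad\text{for all }\de\in D
\]
for infinitely many $a$. Since $\zeta_a(2w\de)=a^{2(\varpi,w\de)}$, the roots $w\de$ are
compact. They have the same projection as $\de$, so $wD=D$. We conclude that
$(\La_0\sigma_m)(2\de)=\rho$ for $\de\in D$.

Now let $\La$ be any dominant character. By \eqref{ratio},
\[
\big(\La\,\zeta_a\,\sigma_m\,q^{w_m\la-\la}\big)(2\de)=\rho\,q^{2(w_m\la,\de)},\qquad\de\in D.
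\]
The integers $(w_m\la,\de)$ are non-negative, because the roots in $D$ are positive
for $C_m$. The value of the same character on $\ga_j$ is a fixed multiple of $a$. So
Proposition~\ref{prop:wall}(ii) applies for all $a$ outside a countable set.

The set $D$ consists of the positive compact roots which vanish on the wall.
These are pairwise orthogonal simple roots for $C_m$, and the product of their
reflections takes the positive system of $C_m$ to that of $C_{m+1}$. Hence
\[
w_{m+1}\la=w_m\la-\sum_{\de\in D}(w_m\la,\de)\,\de,
\]
and the statement for $m+1$ holds with $\sigma_{m+1}=\sigma_m\sigma$.
\end{proof}

Let $\La$ be dominant, and measure degrees by a generic $\eta\in C_0$. By
Lemma~\ref{lem:cross} with $m=t$, for all but countably many $a$ the module
$L(\La\zeta_a)$ is generated by a $(-C_0)$-highest vector. The degree of this vector
does not depend on $a$, and all components of smaller degree vanish. By
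Proposition~\ref{prop:hw}, these components then vanish for every $a$, and in
particular for $a=1$. The remaining part of $L(\La)$ is finite-dimensional.
Together with Propositions~\ref{prop:hw} and \ref{prop:nec}, this proves the main
result.

\begin{thm}\label{thm:main}
Let $q\in\CC^*$ not be a root of unity, and let $\B$ be the coideal subalgebra of a
Hermitian symmetric pair of type $D$ or $E$. The module $L(\La)$ is
finite-dimensional if and only if the orbit $W_0\La$ contains a character
satisfying \eqref{dominant}. The map $\La\mapsto L(\La)$ induces a bijection from the
set of such orbits to the set of isomorphism classes of finite-dimensional
irreducible $\B$-modules.
\qed
\end{thm}

By (B2), the classification applies to every admissible choice of the parameters.

\begin{example}\label{ex}
For the pair $(\so_{2n},\gl_n)$ we have $\ga_j=\ve_{2j-1}+\ve_{2j}$. Put $x_i=\La(2\ve_i)$. If
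$k_j$ is the eigenvalue of $K_{2j-1}$ on the highest vector and $z_j+z_j^{-1}$ is that
of $H_j$, then $x_{2j-1}=z_jk_j$ and $x_{2j}=z_j/k_j$. For odd $n$, the number $x_n$ is the
eigenvalue of $K_nK_{n-1}^{-1}$. The reflection $s_{\ga_j}$ replaces $(x_{2j-1},x_{2j})$ by
$(x_{2j}^{-1},x_{2j-1}^{-1})$. Choose $C_0$ so that $\Pi_c$ consists of the differences of
consecutive terms of $\ve_n,\ve_1,\ve_3,\dots,\ve_{2r-1},\ve_{2r},\dots,\ve_4,\ve_2$, where the first term is
present only for odd $n$. Then $L(\La)$ is finite-dimensional if and only if, after
some of these replacements, each term of the sequence
\[
\rho_{\de_0}^{-1}x_n,\ x_1,\ x_3,\ \dots,\ x_{2r-1},\ x_{2r},\ \dots,\ x_4,\ x_2
\]
divided by the next one lies in $q^{2\ZZ_+}$. Again the first term is omitted for
even $n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{bw} H. Bao and W. Wang, {\it Canonical bases arising from quantum
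symmetric pairs}, Invent. Math. {\bf 213} (2018), 1099--1177.

\bibitem{br} J. Brown, {\it Representation theory of rectangular finite
$W$-algebras}, arXiv:1003.2179.

\bibitem{bgk} J. Brundan, S. M. Goodwin and A. Kleshchev, {\it Highest weight
theory for finite $W$-algebras}, Int. Math. Res. Not. (2008), rnn051.

\bibitem{gs} D. Gurevich and P. Saponov, {\it Braided Yangians}, J. Geom. Phys.
{\bf 138} (2019), 124--143.

\bibitem{ik} N. Z. Iorgov and A. U. Klimyk, {\it Classification theorem on
irreducible representations of the $q$-deformed algebra $U'_q({\rm so}_n)$},
Int. J. Math. Math. Sci. (2005), no.~2, 225--262.

\bibitem{ja} J. C. Jantzen, {\it Lectures on quantum groups}, Amer. Math. Soc.,
Providence, RI, 1996.

\bibitem{ko} S. Kolb, {\it Quantum symmetric Kac--Moody pairs}, Adv. Math.
{\bf 267} (2014), 395--469.

\bibitem{ks} S. Kolb and J. Stephens, {\it Representation theory of very
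non-standard quantum $so(2N-1)$}, preprint, 2025.

\bibitem{l99} G. Letzter, {\it Symmetric pairs for quantized enveloping
algebras}, J. Algebra {\bf 220} (1999), 729--767.

\bibitem{l02} G. Letzter, {\it Coideal subalgebras and quantum symmetric pairs},
in `New directions in Hopf algebras', Cambridge Univ. Press, 2002, pp. 117--165.

\bibitem{l19} G. Letzter, {\it Cartan subalgebras for quantum symmetric pair
coideals}, Represent. Theory {\bf 23} (2019), 88--153.

\bibitem{mo} A. I. Molev, {\it Representations of the twisted quantized
enveloping algebra of type $C_n$}, Moscow Math. J. {\bf 6} (2006), 531--551.

\bibitem{mr} C. C. Moore, {\it Compactifications of symmetric spaces II: the
Cartan domains}, Amer. J. Math. {\bf 86} (1964), 358--378.

\bibitem{mu} A. Mudrov, {\it Characters of $U_q(gl(n))$-reflection equation
algebra}, Lett. Math. Phys. {\bf 60} (2002), 283--291.

\bibitem{nt} M. Nazarov and V. Tarasov, {\it Yangians and Gelfand--Zetlin bases},
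Publ. Res. Inst. Math. Sci. {\bf 30} (1994), 459--478.

\bibitem{no} M. Noumi, {\it Macdonald's symmetric polynomials as zonal spherical
functions on some quantum homogeneous spaces}, Adv. Math. {\bf 123} (1996), 16--77.

\bibitem{sw} C. Stroppel and L. Wang, {\it Weight modules for quantum symmetric
pair subalgebras}, arXiv:2601.18709.

\bibitem{wa} L. Wang, {\it Webs and finite dimensional representation theory for
quantum symmetric pairs}, arXiv:2610.08057.

\bibitem{wat} H. Watanabe, {\it Classical weight modules over $\imath$quantum
groups}, J. Algebra {\bf 578} (2021), 241--302; arXiv:1912.11157.

\end{thebibliography}
\end{document}
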